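\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\cw}{\varpi_i^\vee}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Nb}{\overline{N}}

\begin{document}

\title{Affine symmetries in quantum cohomology: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 14N35}

\begin{abstract}
Chaput and Perrin \cite{cp} computed, by way of the affine Grassmannian, the multiplication by the Schubert class of a cominuscule node in the equivariant quantum cohomology of any $G/P$. We derive their formula from the definition of the quantum product. One explicit tangent vector to the space of rational curves shows that only the orbits of the corresponding one-parameter subgroup contribute.
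\end{abstract}

\maketitle

\setcounter{tocdepth}{2}

\section{Introduction}

In \cite{cp}, correcting the equivariant statement of \cite{cmp}, Chaput and Perrin showed that each cominuscule node yields a symmetry of the Schubert basis in the equivariant quantum cohomology of a flag variety. The purpose of this note is to give a short geometric proof of their theorem.

Let $T \subset B \subset P$ be a maximal torus, a Borel subgroup and a parabolic subgroup of a simply connected semisimple complex group $G$. Write $W$ for the Weyl group and $w_0$ for its longest element. Each $w \in W$ defines a Schubert class $\sigma^P(w) \in H_T^*(G/P)$ and, by left translation, an operator $w^*$ on $\QH_T^*(G/P)$. The quantum parameters $q_d$ are indexed by curve classes, and $\eta_P$ denotes the projection from the coroot lattice $Q^\vee$ to $Q^\vee/Q_P^\vee = H_2(G/P,\Z)$.

A node $i$ of the Dynkin diagram is cominuscule if the fundamental coweight $\cw$ takes only the values $-1,0,1$ on roots. For such a node, $v_i$ denotes the shortest element of $W$ sending $\cw$ to $w_0(\cw)$. The main theorem of \cite{cp} reads as follows (see Theorem \ref{theo}).

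\begin{thm}
\label{theo-intro}
For any cominuscule node $i$ and any $w \in W$, the identity
$$\sigma^P(v_i) \times v_i^*(\sigma^P(w)) = q_{\eta_P(\cw - w^{-1}(\cw))}\, \sigma^P(v_iw)$$
holds in $\QH_T^*(G/P)$.
\end{thm}

The non equivariant formula is due to Belkale \cite{belkale} and to Chaput, Manivel and Perrin \cite{cmp}. It extends results of Agnihotri and Woodward \cite{aw} and Postnikov \cite{postnikov} in type $A$, and is related to Seidel's representation \cite{seidel}. The proof of the equivariant formula in \cite{cmp,cp} goes through the extended affine nil-Hecke ring, a factorization formula in the homology of the affine Grassmannian, and Peterson's isomorphism \cite{ls,chow}. Recently Ikeda, Kouno and Naito \cite{ikn} obtained the analogous formula in quantum $K$-theory. Their deduction is short, but it rests on Kato's $K$-theoretic Peterson isomorphism, on the extended Peterson algebra, and on Kato's comparison of $G/B$ with $G/P$. Another proof in type $A$, which also uses the $K$-theoretic Peterson isomorphism, is given in \cite{fglx}.

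The proof below needs only the Bruhat decomposition, Kleiman's transversality theorem and the first properties of the space of stable maps. It treats all $P$ and all $w$ at once. No affine object appears, and we use neither the quantum Chevalley formula nor even the associativity of the quantum product.

Here is the idea. The coweight $-\cw$ defines an action of $\C^*$ on $G/P$, generated by a vector field $\xi$. After translation by $v_i^{-1}$, the product in Theorem \ref{theo-intro} is the cycle swept out by the points $f(1)$, where $f : \P^1 \to G/P$ sends $0$ to a certain component of the fixed locus and $\infty$ to the Schubert cell of $w$. The infinitesimal deformation
$$s(z) = \frac{1-z}{z}\,\bigl(zf'(z) - \xi(f(z))\bigr)$$
of $f$ respects these two conditions and does not move $f(1)$ (see Proposition \ref{key}). Therefore only the curves with $s = 0$ contribute. These are the orbit maps $z \mapsto z \cdot x$, and the corresponding points $x$ form a dense subset of a translated Schubert variety.

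This deformation combines two earlier ideas (see Remark \ref{origin}). The first, and the closest to this note, is Belkale's \cite{belkale}: one can multiply a rational curve pointwise by a minuscule one-parameter subgroup. The second is to use the general position of opposite Schubert varieties and to discard families of curves by reparametrizing them, as in Fulton and Woodward's proof of the quantum Chevalley formula \cite{fw}. Chow's proof of Peterson's isomorphism \cite{chow} also builds on their method. The role of an extremal fixed component with normal weights one is familiar from the work of McDuff and Tolman \cite{mt} on Seidel's representation. Finally, Buch, Chaput and Perrin \cite{bcp} already identified the locus swept out by the curves of the relevant degree, as a consequence of Theorem \ref{theo-intro}.

\tableofcontents

\section{Notations}

In this section, we set up our conventions and recall the standard description of the quantum product of two opposite Schubert varieties.

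\subsection{Schubert varieties}

Put $X = G/P$. Let $R^+$ be the set of positive roots, $R_P^+$ the subset of those belonging to the Levi subgroup of $P$, and $I_P$ the set of nodes of this Levi subgroup. Let $B^-$ be the Borel subgroup opposite to $B$. For $w \in W$, we denote by $C^w = B^-wP/P$ the Schubert cell and by $X^w$ its closure, so that $\sigma^P(w) = [X^w]$. These depend only on $wW_P$, where $W_P$ is the Weyl group of $P$. We have
\begin{equation}
\label{codim}
\codim X^w = \sum_{\alpha \in R^+ \setminus R_P^+} \chi(w(\alpha) < 0),
\end{equation}
where $\chi$ takes the value $1$ on true statements and $0$ on false ones.

For $j \notin I_P$, let $V_j$ be the simple $G$-module with highest weight $\varpi_j$. The variety $X$ embeds in $\prod_{j \notin I_P} \P(V_j)$, and a curve has class $d \in Q^\vee/Q_P^\vee$ if and only if it has degree $\scal{d,\varpi_j}$ in each $\P(V_j)$. The degree of $T_X$ on such a curve is $\scal{d,c}$, where $c = \sum_{\alpha \in R^+ \setminus R_P^+} \alpha$.

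\subsection{The quantum product}

Let $\Mb_d$ be the space of stable maps of genus zero and class $d$ to $X$, with three marked points that we label $0$, $\infty$ and $1$. The product in $\QH_T^*(X)$ is defined by
\begin{equation}
\label{defprod}
a \times b = \sum_d q_d \, (\ev_1)_*(\ev_0^* a \cup \ev_\infty^* b), \qquad a,b \in H_T^*(X).
\end{equation}
For $u \in W$, the operator $u^*$ is the pull-back along $x \mapsto u^{-1}x$, extended linearly in the $q_d$. Thus $u^*[Y] = [uY]$ for any $T$-stable subvariety $Y$. Since the evaluation maps are $G$-equivariant, (\ref{defprod}) gives $u^*(a \times b) = u^*a \times u^*b$.

We will use two classical results.

\begin{fact}[{\cite[Theorems 1--3]{fp}, \cite[II.1]{kollar}}]
\label{moduli}
If non empty, $\Mb_d$ is a projective variety of pure dimension $\dim X + \scal{d,c}$. The space $M_d$ of morphisms $f : \P^1 \to X$ of class $d$ is a smooth dense open subset, on which $\ev_p(f) = f(p)$. We have $T_fM_d = H^0(\P^1,f^*T_X)$, and the differential of $\ev_p$ is $s \mapsto s(p)$.
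\end{fact}

\begin{fact}[{\cite[Theorem 2]{kleiman}}]
\label{kleiman}
Let $\varphi$ be a morphism from an equidimensional complex variety $M$ to a homogeneous space under a connected group, and let $Y$ be an irreducible locally closed subvariety of this space. For a general element $g$ of the group, the scheme $\varphi^{-1}(gY)$ is empty or of pure codimension $\codim Y$. It is smooth if $M$ and $Y$ are.
\end{fact}

The following consequence is well known, compare \cite[Section 7]{fw}.

\begin{lemma}
\label{opposite}
Let $F \subset X$ be a smooth irreducible closed $B$-stable subvariety and let $w \in W$. Then
$$N_d = \{ f \in M_d \ | \ f(0) \in F \textrm{ and } f(\infty) \in C^w \}$$
is empty or smooth of pure dimension $\dim X + \scal{d,c} - \codim F - \codim X^w$, with
$$T_fN_d = \{ s \in H^0(\P^1,f^*T_X) \ | \ s(0) \in T_{f(0)}F \textrm{ and } s(\infty) \in T_{f(\infty)}C^w \}.$$
If $\Nb_d$ is its closure in $\Mb_d$, then $[F] \times [X^w] = \sum_d q_d \, (\ev_1)_*[\Nb_d]$.
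\end{lemma}

\begin{proof}
Let $\varphi = (\ev_0,\ev_\infty)$ and let $G \times G$ act on $X \times X$. A general element of $G \times G$ is of the form $g = (hb,hb')$ with $h \in G$, $b \in B$ and $b' \in B^-$. If $Y$ is stable under $B \times B^-$, then $\varphi^{-1}(gY) = h\varphi^{-1}(Y)$. For such $Y$, Fact \ref{kleiman} thus holds with $g = 1$ on $\Mb_d$, on $M_d$, and on each component of $\Mb_d \setminus M_d$.

Take for $Y$ the variety $F \times X^w$ and the products $F \times C^u$ contained in it. We find that $\varphi^{-1}(F \times X^w)$ is pure of the expected dimension, and that the scheme $N_d = M_d \cap \varphi^{-1}(F \times C^w)$ is smooth and is a dense open subset of it. Hence $\varphi^*[F \times X^w] = [\Nb_d]$, and we conclude by (\ref{defprod}) and Fact \ref{moduli}.
\end{proof}

\section{The action of a minuscule coweight}

In this section, we describe the one-parameter subgroup attached to a cominuscule node and its orbits. From now on we fix such a node $i$ and an element $w \in W$, and we set
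$$v = v_i \quad \textrm{and} \quad d(w) = \eta_P(\cw - w^{-1}(\cw)).$$

\subsection{A fixed component}

The coweight $\cw$ is a one-parameter subgroup of the adjoint group, so we may let $\C^*$ act on $X$ by $z \cdot x = \cw(z^{-1})x$. The eigenspaces of $\cw$ give a decomposition $\mathfrak g = \mathfrak g_{-1} \oplus \mathfrak g_0 \oplus \mathfrak g_1$ of the Lie algebra of $G$. Let $U^-$, $L$ and $U^+$ be the corresponding connected subgroups and put $B_L^- = B^- \cap L$. The actions of $L$ and $\C^*$ commute, so $\C^*$ fixes $LuP/P$ pointwise for every $u \in W$.

We have $v = w_0w_L$, with $w_L$ the longest element of the Weyl group of $L$. So $v$ preserves the sign of the roots of $L$ and changes the sign of all other roots. In other words,
\begin{equation}
\label{sign}
\chi(v(\beta) < 0) - \chi(\beta < 0) = \scal{\cw,\beta} \quad \textrm{for every root } \beta.
\end{equation}
In particular $v^{-1}B^-v = U^+B_L^-$, and therefore
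\begin{equation}
\label{cell}
v^{-1}C^{vu} = U^+B_L^-uP/P \quad \textrm{for every } u \in W.
\end{equation}

\begin{lemma}
\label{source}
The variety $F = LP/P$ is smooth, closed and $B$-stable, and it is equal to $v^{-1}X^v$. For $y \in F$, the group $\C^*$ acts on $T_yX/T_yF$ with weight $1$.
\end{lemma}

\begin{proof}
The orbit $F$ is a flag variety of $L$. The group $U^+$ lies in $P$ and is normalized by $L$, so it fixes $F$ pointwise. Hence $F$ is stable under $LU^+ \supset B$, and by (\ref{cell}) we have $v^{-1}C^v = B_L^-P/P$, which is dense in $F$. By $L$-homogeneity, it suffices to check the last claim at the base point. There the normal space is a quotient of $\mathfrak g/(\mathfrak g_0 \oplus \mathfrak g_1) \simeq \mathfrak g_{-1}$, on which $\cw(z^{-1})$ acts by $z$.
\end{proof}

From now on, $N_d$ is the space of Lemma \ref{opposite} for this choice of $F$.

\subsection{Orbit maps}

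\begin{defi}
The \emph{orbit map} of $x \in X$ is the morphism $f_x : \P^1 \to X$ extending $z \mapsto z \cdot x$. We set $\Omega = \{ x \in X \ | \ f_x(0) \in F \textrm{ and } f_x(\infty) \in C^w \}$.
\end{defi}

\begin{lemma}
\label{orbits}
The following hold.
\begin{enumerate}
\item The set $\Omega$ is open and dense in $v^{-1}X^{vw}$.
\item For $x \in \Omega$, the map $f_x$ has class $d(w)$, and $x \mapsto f_x$ is a morphism $\Omega \to N_{d(w)}$.
\item We have $\dim N_{d(w)} = \dim \Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y$ be a fixed point of $\C^*$. For $n \in \mathfrak g_{\pm 1}$ we have $z \cdot \exp(n)y = \exp(z^{\mp 1}n)y$. Thus $f_x(0) = y$ for $x \in U^-y$, and $f_x(\infty) = y$ for $x \in U^+y$.

Since the cells $C^u = U^-B_L^-uP/P$ cover $X$, it follows that $f_x(0) \in F$ if and only if $x \in U^-F$. The cells (\ref{cell}) also cover $X$, and for $x \in v^{-1}C^{vu}$ we get $f_x(\infty) \in B_L^-uP/P \subset C^u$. Hence
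$$\Omega = U^-F \cap v^{-1}C^{vw}.$$
Now $U^-F$ is the open orbit of $U^-L \supset B^-$, so it remains to see that $\Omega$ is non empty. As $U^-LU^+$ is dense in $G$, this open orbit meets $U^-LU^+wP/P$. It therefore meets $U^+wP/P$, which lies in $v^{-1}C^{vw}$.

(2) Let $j \notin I_P$. Write the image of $x$ in $\P(V_j)$ as $[x_a + x_{a+1} + \cdots + x_b]$, where $x_k$ lies in the eigenspace of $\cw$ for the eigenvalue $k$ and $x_a,x_b \neq 0$. In $\P(V_j)$, the map $f_x$ reads
$$z \mapsto [x_b + zx_{b-1} + \cdots + z^{b-a}x_a].$$
It has degree $b-a$, and sends $0$ to $[x_b]$ and $\infty$ to $[x_a]$. We have $f_x(0) \in LP/P$ and, by the proof of (1), $f_x(\infty) \in LwP/P$. Thus $b = \scal{\cw,\varpi_j}$ and $a = \scal{\cw,w(\varpi_j)}$, so $b - a = \scal{d(w),\varpi_j}$. Since $a$ and $b$ do not depend on $x \in \Omega$, the displayed formula defines a morphism on $\Omega \times \P^1$.

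(3) Sum (\ref{sign}) over the roots $\beta = w(\alpha)$ with $\alpha \in R^+ \setminus R_P^+$. By (\ref{codim}), this gives
$$\codim X^{vw} - \codim X^w = \scal{w^{-1}(\cw),c}.$$
The case $w = 1$ is $\codim F = \scal{\cw,c}$. Subtracting, we obtain
$$\scal{d(w),c} = \codim F + \codim X^w - \codim X^{vw},$$
and Lemma \ref{opposite} yields $\dim N_{d(w)} = \dim X^{vw}$.
\end{proof}

\section{Affine symmetries}

In this section, we show that only the orbit maps contribute to $[F] \times [X^w]$, and we deduce the theorem.

\subsection{Deforming the other curves}

\begin{prop}
\label{key}
Let $d$ be any class and let $f \in N_d$. If $f$ is not an orbit map, then the differential of $\ev_1 : N_d \to X$ at $f$ is not injective.
\end{prop}

\begin{proof}
Let $\xi(x) = \frac{d}{dt}\big|_{t=0}\, e^t \cdot x$ be the vector field generating the action. It vanishes on $F$, and it is tangent to $C^w$ because $C^w$ is $T$-stable. The vector field $z\partial_z$ is regular on $\P^1$ and vanishes at $0$ and $\infty$. Consider
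$$\delta = df(z\partial_z) - \xi \circ f \ \in H^0(\P^1,f^*T_X).$$
If $\delta$ were zero, then $t \mapsto f(e^t)$ would be an integral curve of $\xi$, and we would have $f(z) = z \cdot f(1)$. So $\delta \neq 0$. Since $f(0) \in F$, we have $\delta(0) = 0$. Therefore
$$s = \frac{1-z}{z}\, \delta$$
is a non zero regular section of $f^*T_X$, and $s(1) = 0$. We only have to check that $s$ satisfies the two conditions defining $T_fN_d$ in Lemma \ref{opposite}.

At $\infty$, we have $s(\infty) = -\delta(\infty) = \xi(f(\infty))$, which is tangent to $C^w$.

At $0$, take local coordinates on $X$ centered at $y = f(0)$. Then $\xi(x) = Ax + O(|x|^2)$, where $A$ is the generator of the action of $\C^*$ on $T_yX$. Hence $\delta(z) = z\,(f'(0) - Af'(0)) + O(z^2)$ and
$$s(0) = f'(0) - Af'(0).$$
By Lemma \ref{source}, $A$ induces the identity on $T_yX/T_yF$. Thus $s(0) \in T_yF$.
\end{proof}

\begin{remark}
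\label{origin}
The section $s$ has the following meaning. Twist $f$ into $g(z) = z^{-1} \cdot f(z)$, in the manner of \cite{belkale}. Reparametrize $g$ along the vector field $(1-z)\partial_z$, which fixes $1$ and $\infty$, and twist back. Working to first order spares us from following the degree of $g$ and its Schubert positions.
\end{remark}

\subsection{The result}

\begin{thm}
\label{theo}
In $\QH_T^*(G/P)$ we have $\sigma^P(v) \times v^*(\sigma^P(w)) = q_{d(w)}\, \sigma^P(vw)$.
\end{thm}

\begin{proof}
By Lemma \ref{orbits}, the closure $Z_0$ of $\{ f_x \ | \ x \in \Omega \}$ is an irreducible component of $\Nb_{d(w)}$. Since $f_x(1) = x$, the map $\ev_1$ sends $Z_0$ birationally onto $v^{-1}X^{vw}$.

Let $Z$ be any other irreducible component of any $\Nb_d$. By the definition of $\Omega$, every orbit map in $N_d$ belongs to $Z_0$. So a general point $f$ of $Z$ lies in $N_d$ and is not an orbit map. As $N_d$ is smooth we have $T_fZ = T_fN_d$, and by Proposition \ref{key} the differential of $\ev_1$ is not injective on this space. Generic smoothness gives $\dim \ev_1(Z) < \dim Z$, so that $(\ev_1)_*[Z] = 0$ in $H_T^*(X)$.

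Lemma \ref{opposite} now reads
$$[v^{-1}X^v] \times [X^w] = q_{d(w)}\, [v^{-1}X^{vw}],$$
and applying $v^*$ to both sides proves the theorem.
\end{proof}

Since $G$ is connected, $v^*$ acts trivially on ordinary cohomology, and we recover the formula of \cite{belkale,cmp}.

\begin{cor}
In $\QH^*(G/P)$ we have $\sigma^P(v) \times \sigma^P(w) = q_{d(w)}\, \sigma^P(vw)$.
\end{cor}

\begin{example}
Take $X = \P^1$ and let $w = v$ be the non trivial element of $W$. In a suitable coordinate we have $z \cdot x = zx$, $F = \{0\}$ and $C^w = \{\infty\}$. Then $N_d$ consists of the rational functions of degree $d$ fixing $0$ and $\infty$, and $\delta = zf' - f$. This vanishes only for the maps $f(z) = xz$ with $x \in \Omega = \C^*$, which have degree one. We obtain $[0] \times [\infty] = q$ in $\QH_T^*(\P^1)$.
\end{example}

\end{document}
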